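\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\term}[1]{{\bf\em #1}}

\title{Making a graph $(n-4)$- or $(n-5)$-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of making an $n$-vertex graph $k$-vertex-connected by adding as few edges as possible. It is solvable in polynomial time when $k$ is fixed and when the graph is already $(k-1)$-connected, but its complexity in general is a long-standing open question. For $k=n-4$ and $k=n-5$ the best approximation ratio known for arbitrary graphs has been $2$. We give a polynomial time approximation scheme for all $k\geq n-5$. We also prove that in this range the degree sequences of the feasible solutions form a jump system.

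In the complement graph the task is to find a largest subgraph without a complete bipartite subgraph on $n-k+1$ vertices. We use alternating paths that resemble the {\em amenable} paths that Paluch introduced for triangle-free $2$-matchings. An edge that completes a forbidden subgraph is at once followed by the removal of an edge of that subgraph. Such a path may have to remove edges of the solution it is heading for, and the difficulty is to show that it makes progress nevertheless. This follows from a switching lemma, which is valid for all $k$.

Our exchange theorem holds for every $k$, provided that no set of $k-1$ vertices separates the graph into two parts of different sizes, each with at least three vertices. We do not obtain an exact polynomial time algorithm.
\end{abstract}

\section{Introduction}

Let $G$ be a simple undirected graph with $n$ vertices and let $k<n$. A set $A$ of new edges is \emph{augmenting} if $G+A$ is $k$-vertex-connected. The \emph{vertex-connectivity augmentation problem} asks for an augmenting set of minimum size, which we denote by $\opt$. Eswaran and Tarjan \cite{ET} solved it for $k=2$ and Jackson and Jord\'an \cite{JJ05} for every fixed $k$. V\'egh \cite{Vegh} solved it for every $k$ when $G$ is $(k-1)$-connected. In general the problem is neither known to be polynomially solvable nor known to be NP-hard. The directed version was solved by Frank and Jord\'an \cite{FJ}, and replacing every edge by two opposite arcs turns their algorithm into a $2$-approximation for undirected graphs. There is also an algorithm with additive error $O(k^2)$ \cite{JJ00}, which gives no information when $k$ is close to $n$.

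Put $t=n-k-1$. The edges that are still missing in $G+A$ must not contain a complete bipartite graph $K_{a,b}$ with $a,b\geq 1$ and $a+b=t+2$. In particular they form a $t$-matching. Maximizing their number is thus a restricted matching problem:
\begin{center}
\begin{tabular}{c|c|l}
$k$ & $t$ & the missing edges form a\\ \hline
$n-2$ & $1$ & matching\\
$n-3$ & $2$ & $2$-matching without $K_{2,2}$ (a square)\\
$n-4$ & $3$ & $3$-matching without $K_{2,3}$\\
$n-5$ & $4$ & $4$-matching without $K_{2,4}$ and $K_{3,3}$
\end{tabular}
\end{center}

{\em Motivation. } The graphs with $k$ close to $n$ are the place where connectivity augmentation meets matching theory, and $k=n-3$ has been studied extensively from both sides \cite{BK,KST,NT}. From $k=n-4$ on there is a new phenomenon. A triangle or a square in a $2$-matching is a whole connected component, and so is every $t$-regular subgraph of a $t$-matching. Work on restricted $t$-matchings has concentrated on such regular subgraphs. The graphs $K_{2,3}$ and $K_{2,4}$ are not regular. They can be attached to the rest of the solution and they can overlap inside it, as the forbidden subgraphs do for general $k$.

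{\em Our results. } We call $G$ \emph{tame} (for $k$) if there are no disjoint vertex sets $X,Y$ without an edge of $G$ between them such that
\[
|X|+|Y|=n-k+1 \qquad\text{and}\qquad 3\leq |Y|<|X| .
\]
Two such sets would have at least seven vertices together. Hence \emph{every} graph is tame for $k\geq n-5$. A graph whose complement contains no $K_{3,4}$ is tame for all $k$.

\begin{theorem}\label{ptas}
For every fixed $\varepsilon>0$ there is a polynomial time algorithm that, given any graph $G$ and any $k\geq n-5$, finds an augmenting set of size at most $(1+\varepsilon)\opt$. The same holds for every fixed value of $n-k$ if $G$ is tame.
\end{theorem}

\begin{theorem}\label{jump}
Let $k$ be arbitrary and let $G$ be tame. Then the degree sequences of the augmenting sets of $G$ form a jump system. In particular this is true for every graph when $k\geq n-5$.
\end{theorem}

To our knowledge, for $k=n-4$ and $k=n-5$ no ratio below $2$ was known, and neither was the jump system property. The algorithm also approximates the corresponding maximum restricted $t$-matching within $1-\varepsilon$. These results fall short of determining the complexity of the problem. We have no exact algorithm for $k\in\{n-4,n-5\}$, and we do not know whether tameness can be dropped for smaller $k$.

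Following Paluch \cite{Pal}, we look for an exchange theorem based on alternating paths. She showed that the symmetric difference of two triangle-free $2$-matchings splits into \emph{amenable} alternating paths and cycles, on which two edges of each endangered triangle are consecutive. For complete bipartite graphs no such partition exists. We therefore build an alternating path edge by edge and allow it to remove edges that belong to both solutions. We measure its progress by the number of added edges that can be bound to a removed one. The main new ingredient is Lemma \ref{switch}. It shows that whenever the path would destroy such a binding, four edges can be exchanged so that the two solutions come strictly closer.

{\em Related work. } Maximum triangle-free $2$-matchings can be found in polynomial time \cite{Har,Pal}. Local search yields an approximation scheme for them \cite{BGA,KN}, also in the weighted case \cite{BGKN}. The closest result to Theorem \ref{ptas} is the recent approximation scheme of Noguchi and Terao \cite{NT} for maximum $2$-matchings without prescribed triangles and squares, which covers the maximization problem for $t=2$. They also move towards an optimal solution by local exchanges governed by a potential. We use their method of performing distant exchanges in rounds and then undoing the rounds, and Sections \ref{algo} and \ref{corr} are an adaptation of it. Their exchange lemma and potential use the fact that the components of a $2$-matching are paths and cycles.

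Jump systems were introduced by Bouchet and Cunningham \cite{BC}. The closest result to Theorem \ref{jump} is that of Kobayashi, Szab\'o and Takazawa \cite{KST}, who proved the jump system property for square-free $2$-matchings and for $K_{t,t}$-free $t$-matchings. B\'erczi and Kobayashi \cite{BK} used jump systems to augment from $n-4$ to $n-3$. Exact algorithms for $t$-matchings without $t$-regular complete partite subgraphs are known under degree or disjointness assumptions \cite{IKT,PW}. The uncrossing of pairs of sets comes from \cite{FJ}, and moving the ends of augmenting edges inside tight pairs is a standard operation, see \cite{VB,Vegh}. For augmentation parameterized by the connectivity and the number of added edges, see \cite{KT}.

\section{Preliminaries}

Throughout, $V$ is the vertex set of $G$, $H$ is the edge set of the complement of $G$, and $t=n-k-1$. The case $t=0$ is trivial, so we assume $t\geq 1$. An augmenting set is a subset of $H$.

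Let $M$ be a set of edges on $V$. We write $M(v)$ for the set of neighbours of $v$ in $M$, and $d_M(v)=|M(v)|$. The vector $d_M$ is the \term{degree sequence} of $M$. We use $+$ and $-$ for adding and deleting one element, $\oplus$ for the symmetric difference, and $\chi_v$ for the unit vector of $v$.

For disjoint nonempty sets $X,Y\subseteq V$, the \term{edges of} $(X,Y)$ are all $xy$ with $x\in X$ and $y\in Y$, and its \term{order} is $|X|+|Y|$. The pair is a \term{biclique} of $M$ if all its edges belong to $M$. We say that $M$ is \term{free} if it has no biclique of order $t+2$. A free set has no larger biclique either, its degrees are at most $t$, and all its subsets are free.

\begin{observation}\label{compl}
A set $A\subseteq H$ is augmenting if and only if $H\setminus A$ is free.
\end{observation}
\begin{proof}
The graph $G+A$ is not $k$-connected exactly when deleting at most $k-1$ vertices leaves two nonempty sets with no edge between them. These are the bicliques of $H\setminus A$ of order at least $n-k+1=t+2$.
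\end{proof}

In these terms, $G$ is tame if $H$ has no biclique $(X,Y)$ of order $t+2$ with $3\leq|Y|<|X|$.

Let $(X,Y)$ and $(X',Y')$ be pairs with $X\cap X'\neq\emptyset$ and $Y\cap Y'\neq\emptyset$. Their \term{meet} is $(X\cap X',\,Y\cup Y')$ and their \term{join} is $(X\cup X',\,Y\cap Y')$. We use the following without further mention.

\begin{observation}
The meet and the join are pairs of disjoint nonempty sets. Each of their edges is an edge of $(X,Y)$ or of $(X',Y')$. Their orders have the same sum as the orders of $(X,Y)$ and $(X',Y')$.
\end{observation}

For $p,q\in\mathbb{Z}^V$, a \term{step from $p$ towards $q$} is a vector $s=\pm\chi_v$ with $\|p+s-q\|_1=\|p-q\|_1-1$. A nonempty set $J\subseteq\mathbb{Z}^V$ is a \term{jump system} if the following holds for all $p,q\in J$ and every step $s$ from $p$ towards $q$: either $p+s\in J$, or $p+s+s'\in J$ for some step $s'$ from $p+s$ towards $q$.

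\section{Exchange}\label{exchange}

We would like to move a free set $M$ towards another free set $N$ along an alternating path. The following example shows that the path cannot always stay within $M\oplus N$. Let $t=2$, $M=\{ub,bx,xv\}$ and $N=\{ub,uv,xv\}$. The only alternating path in $M\oplus N$ starting at $u$ is the single edge $uv$, and adding it to $M$ creates a square. One way to continue is to remove $xv$, an edge of that square, even though $xv\in N$. We first determine which edges can be removed in such a situation.

\begin{definition}
Let $M$ be free and $uv\notin M$. A \term{block} of the ordered pair $(u,v)$ is a biclique $(X,Y)$ of $M+uv$ of order $t+2$ with $u\in X$ and $v\in Y$. If a block exists, $(u,v)$ is \term{blocked}.
\end{definition}

Every biclique of $M+uv$ of order $t+2$ contains $uv$, so up to swapping its sides it is a block. Thus $M+uv$ is free if and only if $(u,v)$ is not blocked.

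\begin{lemma}\label{blocks}
Let $M$ be free and $uv\notin M$.
\begin{enumerate}
\item Every biclique of $M+uv$ has order at most $t+2$.
\item The meet and the join of two blocks of $(u,v)$ are blocks. Hence, if $(u,v)$ is blocked, it has a \term{first block} $(X,Y)$, which satisfies $X\subseteq X'$ and $Y\supseteq Y'$ for every block $(X',Y')$.
\item If $(X,Y)$ is the first block and $x\in X-u$, then $M+uv-xv$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
A biclique of order at least $t+3$ would contain $uv$ and have a side with at least two vertices. Deleting $u$ or $v$ from that side would leave a biclique of $M$ of order at least $t+2$. This proves the first claim. The meet and the join of two blocks are bicliques of $M+uv$ of total order $2t+4$, so both have order $t+2$. The first block is the meet of all blocks. Finally, every block contains the edge $xv$, which gives the third claim.
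\end{proof}

We call the passage from $M$ to $M+uv-xv$ a \term{shift from $u$ to $x$}. It changes the degree sequence by $\chi_u-\chi_x$. We denote the second side of the first block of $(u,v)$ by $Y_M(u,v)$. Note that $Y_M(u,v)\subseteq M(u)+v$.

\begin{lemma}\label{disjoint}
Let $M$ be free and $d_M(u)<t$. If $v\neq v'$ and both $(u,v)$ and $(u,v')$ are blocked, then $Y_M(u,v)\cap Y_M(u,v')=\emptyset$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be the two first blocks and suppose that $Y\cap Y'\neq\emptyset$. Since $uv,uv'\notin M$, we have $v'\notin Y$ and $v\notin Y'$. So the join is a biclique of $M$ and has order at most $t+1$. The meet therefore has order at least $t+3$, and its only edges outside $M$ are $uv$ and $uv'$. If $X\cap X'\neq\{u\}$, deleting $u$ from the meet leaves a biclique of $M$ of order at least $t+2$. If $X\cap X'=\{u\}$, then $|Y\cup Y'|\geq t+2$ and $d_M(u)\geq t$. Both cases are impossible.
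\end{proof}

The next lemma lets us exchange four edges without changing any degree. Its proof is in Section \ref{deferred}.

\begin{lemma}\label{switch}
Let $M$ be free, $uv\notin M$ and $ub\in M$. Let $(X,Y)$ be a block of $(u,v)$ with $b\notin X\cup Y$. Suppose that $X\subseteq X'$ for every block $(X',Y')$ of $(u,v)$ with $b\notin Y'$. Then there is $c\in X$ with $cb\notin M$ such that
\[ M+uv+cb-ub-cv \]
is free.
\end{lemma}

We call this operation a \term{switch at $uv$}. Note that $c\neq u$, and hence $cv\in M$.

From now on we fix a free set $N$, the target. A vertex $u$ is \term{deficient} in $M$ if $d_M(u)<d_N(u)$. In that case $d_M(u)<t$.

\begin{definition}
Let $aw\in N\setminus M$. The ordered pair $(a,w)$ is \term{bound via $b$} if
\[ ab\in M\setminus N \qquad\text{and}\qquad N(w)\subseteq M(b)\cup N(b). \]
Let $\mu(M)$ be the number of ordered pairs that are bound via some vertex. We put
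\[ \Psi(M)=(2t^2+5)\,|M\setminus N|-\mu(M). \]
\end{definition}

\begin{lemma}\label{bound}
Let $M$ be free and let $(a,w)$ be bound via $b$. Suppose that $(a,w)$ has a block $(X,Y)$ with $X\subseteq N(w)$ and $b\notin Y$. Then some switch at $aw$ produces a free set, adds only edges of $N$, and removes exactly one edge of $M\setminus N$.
\end{lemma}
\begin{proof}
Let $(X_0,Y_0)$ be the meet of all blocks of $(a,w)$ whose second side avoids $b$. It is a block, $b\notin Y_0$, and $X_0\subseteq N(w)\subseteq M(b)\cup N(b)$. In particular $b\notin X_0$. Lemma \ref{switch} gives $c\in X_0$ with $cb\notin M$ such that $M+aw+cb-ab-cw$ is free. Since $c\in M(b)\cup N(b)$, we have $cb\in N$. Moreover $aw,cw\in N$ and $ab\notin N$.
\end{proof}

We can now describe a single move of the path.

\begin{lemma}\label{move}
Let $M$ be free and let $u$ be deficient in $M$. There is an edge $uv\in N\setminus M$ for which one of the following holds.
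\begin{itemize}
\item[(A)] The set $M+uv$ is free.
\item[(B)] A shift $M+uv-xv$ or a switch at $uv$ produces a free set $M'$ with $M'\setminus N\subseteq M\setminus N$ and $\Psi(M')<\Psi(M)$.
\item[(C)] The pair $(u,v)$ has first block $(X,Y)$ with $Y\subseteq N(u)$ and $|Y|\geq 3$. There are $x\in X-u$ and $b\in Y-v$ with $xb\notin N$ such that $M'=M+uv-xv$ is free, $M'\setminus N=M\setminus N$ and $\Psi(M')\leq\Psi(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with a bound on $\mu$. Suppose that a shift or a switch adds only edges of $N$ and removes exactly one edge $e$ of $M\setminus N$. Then $M\setminus N$ and $M\cup N$ lose only $e$. A pair $(a,w)$ that was bound via $b$ remains bound unless $aw$ was added to $M$, or $e$ joins $b$ to a vertex of $N(w)$. (The edge $ab$ is of the latter kind, because $a\in N(w)$.) The first exception concerns at most $4$ pairs. In the second, $w$ is a neighbour in $N$ of an end of $e$ and $a\in N(w)$, so it concerns at most $2t^2$ pairs. Hence $\Psi$ decreases, and such a move satisfies (B) whenever its result is free.

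Assume that (A) holds for no edge. Then $(u,v)$ is blocked for every $v\in N(u)\setminus M(u)$, and the sets $Y_M(u,v)$ are pairwise disjoint by Lemma \ref{disjoint}. If such a set is not contained in $N(u)$, it contains a vertex of $M(u)\setminus N(u)$. As $u$ is deficient, $|M(u)\setminus N(u)|<|N(u)\setminus M(u)|$. So we can choose $v$ whose first block $(X,Y)$ satisfies $Y\subseteq N(u)$.

If some $x\in X$ has $xv\notin N$, then $x\neq u$, and the shift from $u$ to $x$ satisfies (B) by Lemma \ref{blocks}. So assume that $X\subseteq N(v)$.

Suppose that $(u,v)$ is bound via some $b'$. Then $b'\notin N(u)$, so $b'\notin Y$, and Lemma \ref{bound} gives (B). Suppose that $(v,u)$ is bound via some $b'$. The pair $(Y,X)$ is a block of $(v,u)$ with $Y\subseteq N(u)$, and $b'\notin X$ because $b'\notin N(v)$. Again Lemma \ref{bound} gives (B). So assume that neither $(u,v)$ nor $(v,u)$ is bound.

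Since $N$ is free, some edge $xb$ with $x\in X$ and $b\in Y$ is not in $N$. We have $x\neq u$ and $b\neq v$, and therefore $xb\in M\setminus N$. The set $M'=M+uv-xv$ is free by Lemma \ref{blocks}. Both $uv$ and $xv$ belong to $N$, so $M'\setminus N=M\setminus N$ and $M'\cup N=M\cup N$. It follows that every pair bound in $M$ is bound in $M'$, and $\Psi(M')\leq \Psi(M)$. If $|Y|\geq3$, we have (C).

Otherwise $Y=\{v,b\}$ and $|X|=t$. Since $d_N(v)\leq t$, we get $N(v)=X\subseteq M'(b)$. Thus $(x,v)$ is bound via $b$ in $M'$. It was not bound in $M$, because $xv\in M$. Hence $\mu(M')>\mu(M)$ and (B) holds.
\end{proof}

So far we have not used tameness. Its only role is to exclude two consecutive moves of type (C).

\begin{theorem}\label{main}
Let $G$ be tame, let $M,N\subseteq H$ be free, and let $u$ be deficient in $M$. Then there is a free set $L$ with $L\setminus N\subseteq M\setminus N$ such that one of the following holds.
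\begin{itemize}
\item[(i)] $d_L=d_M+\chi_u+\chi_v$ for some vertex $v$, and $|L\oplus M|\leq 3$.
\item[(ii)] $d_L=d_M+\chi_u-\chi_x$ for some vertex $x$ (possibly $x=u$), and $|L\oplus M|\leq 6$. Moreover $\Psi(L)\leq\Psi(M)$, and this inequality is strict if $x$ is deficient in $L$.
\end{itemize}
In both cases the ends of all edges of $L\oplus M$ are within distance $4$ of $u$ in the graph $(V,M\cup N)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{move} to $M$ and $u$. Outcome (A) gives (i) and outcome (B) gives (ii). Consider outcome (C), with the notation of the lemma. If $x$ is not deficient in $M'$, then $L=M'$ satisfies (ii). Otherwise apply Lemma \ref{move} to $M'$ and $x$. Again (A) gives (i) and (B) gives (ii).

Suppose that the second outcome is also (C), with edge $xv'$ and first block $(X',Y')$. Since $M'+xv=M+uv$, the pair $(X,Y)$ is a block of $(x,v)$ with respect to $M'$. So $b\in Y\subseteq Y_{M'}(x,v)$. We have $b\notin N(x)$ whereas $Y'\subseteq N(x)$, and thus $v'\neq v$. By Lemma \ref{disjoint}, $Y$ and $Y'$ are disjoint. Both $Y-v$ and $Y'-v'$ lie in $M'(x)$, which has at most $t-1$ elements. Therefore
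\[ |Y|+|Y'|\leq t+1 . \]
The smaller of $Y$ and $Y'$ has at least $3$ and at most $(t+1)/2$ elements, so it is strictly smaller than the other side of its block. Both blocks are bicliques of $M\cup N\subseteq H$. This contradicts tameness.

Every vertex involved in a move at the edge $uv$ is $u$, $v$, or a neighbour of one of them in $M\cup N$. So the first move stays within distance $2$ of $u$, and the second within distance $2$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
By Observation \ref{compl}, the degree sequences of the augmenting sets are the vectors $d_H-d_M$ with $M\subseteq H$ free. The map $p\mapsto d_H-p$ preserves jump systems, so it suffices to consider the degree sequences of free subsets of $H$.

Let $M_0,N\subseteq H$ be free, let $s$ be a step from $d_{M_0}$ towards $d_N$, and put $z=d_{M_0}+s$. Suppose that no step from $z$ towards $d_N$ leads to the degree sequence of a free subset of $H$. Call a free set $L\subseteq H$ \emph{low} if $d_L=z-\chi_u$ for some $u$, and \emph{high} if $d_L=z+\chi_v$ for some $v$. Our supposition has two consequences.
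\begin{itemize}
\item If $L$ is low, then $z(u)\leq d_N(u)$, so $u$ is deficient in $L$.
\item If $L$ is high, then $z(v)\geq d_N(v)$, so $L$ has an edge at $v$ outside $N$. Deleting this edge gives a low set with fewer edges outside $N$.
\end{itemize}
The set $M_0$ is low or high, so a low set exists. Choose a low set $M$ for which $(|M\setminus N|,\Psi(M))$ is lexicographically smallest. Apply Theorem \ref{main} to $M$ and the vertex $u$ with $d_M=z-\chi_u$. In case (i) the set $L$ is high, and it yields a low set with fewer than $|M\setminus N|$ edges outside $N$. In case (ii) the set $L$ is low, so $x$ is deficient in $L$ and $\Psi(L)<\Psi(M)$. Both cases contradict the choice of $M$.
\end{proof}

\section{Outline}

Let $M$ be a free subset of $H$. An \term{improvement} of $M$ is a set $D\subseteq H$ such that $M\oplus D$ is free and larger than $M$. The algorithm applies improvements of bounded size as long as it can. We have to show that one exists whenever $M$ is far from optimal.

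Let $N$ be a largest free subset of $H$. If $|N|>|M|$, some vertex is deficient, and repeated use of Theorem \ref{main} ends in case (i). The resulting improvement may be large, however. If $M$ is far from optimal, then there are many deficient vertices, and we can advance the paths of many of them at the same time. Each such round lowers a potential by a fixed fraction of its initial range, so case (i) occurs after a bounded number of rounds. Only a bounded number of the earlier moves can have influenced this last one, and together they form a small improvement of $M$.

\section{Algorithm in more detail}\label{algo}

\subsection{Main ideas}

Fix $t\geq1$ and $0<\varepsilon\leq1$, and put
\[
\beta=(2t)^{11},\qquad R=\Big\lfloor \frac{(2t^2+9)\,t\beta}{\varepsilon}\Big\rfloor+1,\qquad K=3\cdot 7^{R}.
\]
We have not tried to optimize these constants.

\begin{algorithm}[H]
\begin{algorithmic}[1]
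\State $M\leftarrow\emptyset$
\While{$M$ has an improvement $D$ with $|D|\leq K$}
\State $M\leftarrow M\oplus D$
\EndWhile
\State \Return $A=H\setminus M$
\end{algorithmic}
\caption{Computing a nearly smallest augmenting set.}\label{alg}
\end{algorithm}

The target $N$, the potential and the rounds appear only in the analysis. The set $H$ may have large degrees, but the analysis takes place in the union of two free sets, where all degrees are at most $2t$.

\subsection{Technical part}

Let $U\subseteq H$, and let $B(u,r)$ be the set of vertices within distance $r$ of $u$ in $(V,U)$. An edge \term{lies in} $B(u,r)$ if both its ends do. The following lemma undoes one round. It is the counterpart of Lemma 8 in \cite{NT}.

\begin{lemma}\label{undo}
Let $M,M'\subseteq U$ be free and let $I$ be a set of vertices at pairwise distance more than $10$ in $(V,U)$. Suppose that $M\oplus M'=\bigcup_{u\in I}S_u$, where each $S_u$ consists of at most $6$ edges lying in $B(u,4)$ and $|S_u\cap M|=|S_u\cap M'|$. If $M'$ has an improvement $D\subseteq U$, then $M$ has an improvement contained in $U$ of size at most $7|D|$.
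\end{lemma}
\begin{proof}
The balls $B(u,5)$ with $u\in I$ are pairwise disjoint. Call $u\in I$ \emph{needed} if some edge of $D$ lies in $B(u,5)$, and \emph{omitted} otherwise. At most $|D|$ vertices are needed. Let $T$ be the union of the sets $S_u$ over the needed vertices, and put $L=M\oplus T\oplus D$. Then $|L\oplus M|\leq 7|D|$.

The set $L$ differs from $M'\oplus D$ exactly on the sets $S_u$ of the omitted vertices. On each of these, $L$ agrees with $M$ and $M'\oplus D$ agrees with $M'$. Hence $|L|=|M'\oplus D|>|M'|=|M|$.

Let $Q$ be the edge set of a biclique of $U$ of order $t+2$. If $Q$ meets no $S_u$ with $u$ omitted, then $L$ agrees with the free set $M'\oplus D$ on $Q$. Otherwise $Q$ has an edge in $B(u,4)$ for an omitted $u$. Every vertex of the biclique is adjacent to an end of this edge, so all of $Q$ lies in $B(u,5)$. Then $Q$ is disjoint from $D$ and from $T$, and $L$ agrees with the free set $M$ on $Q$. In both cases $Q\not\subseteq L$. So $L$ is free.
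\end{proof}

\section{Correctness and running time}\label{corr}

\begin{lemma}\label{small}
Let $G$ be tame and let $M_0,N\subseteq H$ be free. Put $g=|N|-|M_0|$ and $m=|N\setminus M_0|$. If $g>0$ and $g\geq\varepsilon m/2$, then $M_0$ has an improvement of size at most $K$.
\end{lemma}
\begin{proof}
Let $U=M_0\cup N$, and measure distances in $(V,U)$. Degrees in $U$ are at most $2t$, so a ball of radius $10$ has at most $\beta$ vertices. For a free set $M$ define
\[
\Delta(M)=\sum_{v\in V}\max\{0,\,d_N(v)-d_M(v)\},\qquad \Phi(M)=\Psi(M)+\Delta(M).
\]
In case (ii) of Theorem \ref{main} we have $|L|=|M|$ and $\Phi(L)\leq\Phi(M)-1$. Indeed, $u$ is deficient in $M$, so $\Delta$ does not increase. If $x$ is deficient in $L$, then $\Psi$ decreases. If not, then $x\neq u$ and $\Delta$ decreases.

We transform $M_0$ in rounds. At the start of a round, choose an inclusion-wise maximal set $I$ of deficient vertices at pairwise distance more than $10$. Process the vertices $u\in I$ one after another, applying Theorem \ref{main} to the current set and $u$. This is legitimate, because the earlier changes in the round do not touch $u$, so it is still deficient. In case (ii), replace the current set by $L$. In case (i), stop the whole process without changing the current set. Let $M_i$ be the current set at the end of round $i$, whether or not that round was completed.

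Every current set $M$ satisfies $|M|=|M_0|$ and $M\setminus N\subseteq M_0\setminus N$. Hence $M\subseteq U$ and $|M\setminus N|\leq|N\setminus M|\leq m$. Both $\mu(M)$ and $\Delta(M)$ lie between $0$ and $2|N\setminus M|$. It follows that
\[ -2m\leq\Phi(M)\leq(2t^2+7)\,m . \]
Furthermore $\sum_v(d_N(v)-d_M(v))=2g$ and every term is at most $t$, so at least $2g/t$ vertices are deficient. Each of them is within distance $10$ of $I$, which gives $|I|\geq 2g/(t\beta)$. A completed round decreases $\Phi$ by at least $|I|$. The number of completed rounds is therefore at most
\[ (2t^2+9)\,m\cdot\frac{t\beta}{2g}\;\leq\;\frac{(2t^2+9)\,t\beta}{\varepsilon}. \]
So the process stops in some round $r\leq R$, and $M_r$ has an improvement of size at most $3$ contained in $U$.

For each $i\leq r$ the sets $M_{i-1}$ and $M_i$ satisfy the assumptions of Lemma \ref{undo}, where $S_u$ is the set of edges changed while processing $u$ (empty if there was no change). Applying that lemma $r$ times gives an improvement of $M_0$ of size at most $3\cdot7^r\leq K$.
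\end{proof}

\begin{proof}[Proof of Theorem \ref{ptas}]
We may assume $\varepsilon\leq 1$. Every graph is tame when $t\leq4$, so it suffices to analyse Algorithm \ref{alg} for a fixed $t$ and a tame graph. The set $M$ is always free, so the output $A$ is augmenting by Observation \ref{compl}.

Let $M$ be the final set and let $N$ be a largest free subset of $H$. Then $g=|N|-|M|=|A|-\opt$. Also $m=|N\setminus M|\leq|A|$, since $N\setminus M\subseteq A$. If $|A|>(1+\varepsilon)\opt$, then
\[ g>\frac{\varepsilon}{1+\varepsilon}\,|A|\geq\frac{\varepsilon m}{2}. \]
By Lemma \ref{small} the set $M$ has an improvement of size at most $K$, so the algorithm would not have stopped.

There are at most $tn/2$ improvements, because each one increases $|M|$. To find one, we try $O(n^{2K})$ sets $D$ and test the $k$-connectivity of the resulting graph for each. The running time is $n^{O(K)}$.
\end{proof}

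Since also $m\leq|N|$, the same argument shows that the final set satisfies $|M|\geq(1-\varepsilon)|N|$. Thus maximum $K_{2,3}$-free $3$-matchings and maximum $\{K_{2,4},K_{3,3}\}$-free $4$-matchings admit approximation schemes in arbitrary graphs.

\section{Deferred proofs}\label{deferred}

\begin{proof}[Proof of Lemma \ref{switch}]
Let $C=\{c\in X: cb\notin M\}$. Then $u\notin C$. The set $C$ is nonempty, since otherwise $(X,Y+b)$ would be a biclique of $M+uv$ of order $t+3$. For $c\in C$ put $M_c=M+uv+cb-ub-cv$. Suppose that no $M_c$ is free, and for each $c\in C$ choose a biclique $(X_c,Y_c)$ of $M_c$ of order $t+2$. We will show that $d_M(b)>t$.

\smallskip
{\em Step 1: the biclique $(X_c,Y_c)$ contains $cb$.} Otherwise it is a biclique of $M+uv$ and so, up to swapping its sides, a block $(X',Y')$ of $(u,v)$. If $b\in Y'$, this block contains $ub$. If $b\notin Y'$, then $c\in X\subseteq X'$ and the block contains $cv$. Neither edge is in $M_c$.

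Name the sides so that $c\in X_c$ and $b\in Y_c$. Since $ub,cv\notin M_c$, we have
\begin{equation}\label{sides}
u\notin X_c\qquad\text{and}\qquad v\notin Y_c .
\end{equation}

{\em Step 2: it does not contain $uv$.} Otherwise $u\in Y_c$ and $v\in X_c$ by (\ref{sides}). Consider the meet and the join of $(X,Y)$ and $(Y_c,X_c)$, that is,
\[ (X\cap Y_c,\;Y\cup X_c)\qquad\text{and}\qquad(X\cup Y_c,\;Y\cap X_c). \]
Their edges lie in $M+uv+cb$. Neither $X\cap Y_c$ nor $Y\cap X_c$ contains $b$ or $c$, so both pairs are bicliques of $M+uv$. Their orders add up to $2t+4$, so by Lemma \ref{blocks} both are blocks of $(u,v)$. In the first one, the second side avoids $b$ and the first side does not contain $c\in X$. This contradicts the assumption on $X$.

Hence $(X_c,Y_c)$ is a biclique of $M+cb$, and $X_c-c\subseteq M(b)-u$.

\smallskip
{\em Step 3: $Y\cap Y_c=\emptyset$ and $|X_c\setminus X|\geq|Y|$.} The set $X\cap X_c$ contains $c$ but neither $u$ nor $v$. So $(X\cap X_c,\,Y\cup Y_c)$ is a biclique of $M+cb$, and by Lemma \ref{blocks} its order is at most $t+2$. Suppose that $Y\cap Y_c\neq\emptyset$. This set contains none of $u,v,b,c$, so the join $(X\cup X_c,\,Y\cap Y_c)$ is a biclique of $M$ and has order at most $t+1$. The two orders then add up to less than $2t+4$, a contradiction. Thus $Y\cap Y_c=\emptyset$, and
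\[ |X\cap X_c|+|Y|+|Y_c|\leq t+2=|X_c|+|Y_c| , \]
which gives $|X_c\setminus X|\geq|Y|$.

\smallskip
{\em Step 4: $X_c\cap X_d=\emptyset$ for distinct $c,d\in C$.} Both $X_c-c$ and $X_d-d$ lie in $M(b)-u$. Therefore $d\notin X_c$, $c\notin X_d$, and $|X_c\cup X_d|\leq(t-1)+2=t+1$. Suppose that $X_c\cap X_d\neq\emptyset$. This set contains none of $b,c,d$, so the meet of $(X_c,Y_c)$ and $(X_d,Y_d)$ is a biclique of $M$ and has order at most $t+1$. Their join then has order at least $t+3$, which forces $|Y_c\cap Y_d|\geq2$. The only edges of the join outside $M$ are $cb$ and $db$. Deleting $b$ from it leaves a biclique of $M$ of order at least $t+2$, a contradiction.

\smallskip
To finish, note that $M(b)$ contains $X\setminus C$ and all the sets $X_c\setminus X$ with $c\in C$. These sets are pairwise disjoint by Step 4. By Step 3,
\[ d_M(b)\;\geq\;|X|-|C|+|C|\,|Y|\;\geq\;|X|+|Y|-1\;=\;t+1 , \]
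which is impossible because $M$ is free.
\end{proof}

\end{document}
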